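# The Complexity of Setting a Single Toll in Selfish Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner may charge a toll on one edge of a congested network and wants to minimize the total travel time at the resulting Wardrop equilibrium. We determine the complexity of this basic case of second-best congestion pricing for one commodity and affine latencies. On networks of treewidth two, an optimal toll can be found in polynomial time. On planar acyclic networks of treewidth three, the problem is NP-hard. It is strongly NP-hard on networks of bounded treewidth in which every latency is $x$ or $x+1$. The earlier hardness result of Hoefer, Olbrich, and Skopalik uses two commodities and an unrestricted number of taxable edges.

Strong hardness rests on a network that evaluates a piecewise linear circuit exactly while its equilibrium latency remains affine in the demand. The same network shows that it is strongly NP-hard to maximize the revenue of one toll, and to decide whether a given edge causes Braess's paradox for some demand in a given interval. These results concern exact optimization. For the total travel time, we give a fully polynomial-time approximation scheme on all networks.

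## 1 Introduction

Drivers choose routes without regard to the delay they impose on others. A planner who can charge a toll on every road can remove this inefficiency by marginal-cost pricing [BMW56]. Real pricing schemes cover only a bridge, a tunnel, or an express lane. A toll then diverts traffic onto free roads, and its best level depends on the congestion it causes there. Transport economists call this *second-best pricing*, and have studied it since the two-road model of Marchand [Mar68]; see Verhoef [Ver02] for general networks.

Hoefer, Olbrich, and Skopalik [HOS08] examined the computational side for affine latencies. They gave a polynomial-time algorithm for parallel links, and proved NP-hardness for two commodities when the taxable edges form an arbitrary given set. Harks, Kleinert, Klimm, and Möhring [HKKM15] analyzed the nonconvexity of the problem and developed heuristics for general networks.

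This work leaves the case of few tolls unresolved. With one toll, the planner minimizes a continuous function of one real variable, and each value is computable by convex quadratic programming. *Can the best toll on a single edge be computed efficiently?*

We answer this question for one commodity and latencies $\ell_e(x)=a_ex+b_e$ with $a_e>0$ and $b_e\ge0$. The answer depends on the network.

- **Treewidth two.** The flow on each edge is monotone in the toll, and an optimal toll can be computed in polynomial time (Theorem 3.2).

- **Treewidth three.** The problem is NP-complete, even on planar acyclic networks (Theorem 4.1). This locates the threshold in treewidth exactly.

- **Latencies $x$ and $x+1$.** The problem is strongly NP-complete on networks of bounded treewidth. So is revenue maximization. It is also strongly NP-hard to decide whether a given edge is used, or causes Braess's paradox, for some demand in a given interval (Theorem 5.1).

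- **General networks.** A toll whose total travel time is within a factor $1+\varepsilon$ of the optimum can be computed in time polynomial in the input length and $1/\varepsilon$ (Theorem 6.1).

In both reductions the tolled edge leads directly from the source to the sink. Hardness therefore arises in the classical two-road model as soon as the free road is replaced by a network.

**Techniques.** For treewidth three, we study the curve that relates a network's demand to its equilibrium latency. We place a network in the middle of a Wheatstone bridge with suitable arms. The new curve is a linear image of the old curve together with a point reflection of it (Lemma 4.2). Repeating this step produces a curve that lies above a line and touches it at the subset sums of given numbers. We then use a reduction scheme of Klimm, Lippke, and Warode [KLW26]. It adds two such curves, encodes Subset Sum in their common contacts through perturbed powers, and centers a parabola at the contacts.

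For latencies $x$ and $x+1$, we work with node potentials, which minimize a sum of squared hinge functions. A gate built from such terms normally disturbs its own inputs. Our gates do so only through a multiple of the square of each input, and we cancel these squares in advance. The network then evaluates a circuit exactly, although it looks like a single affine edge from outside (Lemma 5.2). One more edge reveals whether the output is positive.

**Related work.** Bonifaci, Salek, and Schäfer [BSS11] study tolls with upper bounds. Hardness is known for minimizing the number of tolled edges [BLN15], for taxes that count toward the social cost [CDR06], and for choosing a set of edges to delete [Rou06]. Without congestion, revenue maximization is easy for one toll [LMS98] and strongly NP-hard for many [RSM05].

Klimm and Warode [KW19] show that the equilibrium can have exponentially many breakpoints as a function of the demand, using nested Braess networks. Such nestings go back to Zadeh [Zad73], and our bridges are of this kind. The dependence on the demand is studied further in [CDS19, VC23]. Disser and Skutella [DS19] prove that it is NP-hard to decide whether an arc is ever used in a parametric minimum-cost flow, with capacities and binary data.

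Optimization over a single leader variable is NP-hard for general bilevel linear programs [SC25] and for contracts over polymatroids [KLW26]. Circuits have been simulated approximately by box-constrained quadratic programs with rapidly decreasing weights [FGHS24], and by resistor–diode networks with amplifiers [SM23]. Our simulation is exact and needs neither.

## 2 Preliminaries

**Networks and notation.** Write $x^+=\max(x,0)$. A *network* is a directed multigraph with edge set $E$, a source $s$, a sink $t$ reachable from $s$, and latencies $\ell_e(x)=a_ex+b_e$ with rational $a_e>0$ and $b_e\ge0$. Treewidth and planarity refer to the underlying undirected graph. For $f\in\mathbb R^E$, let
$$\|f\|^2=\sum_e a_ef_e^2,\qquad \Phi(f)=\tfrac12\|f\|^2+\sum_e b_ef_e .$$
The *total travel time* of a flow $f$ is $\sum_ef_e\ell_e(f_e)=\Phi(f)+\frac12\|f\|^2$.

**Toll model.** An instance consists of a network, a rational demand $r>0$, and an edge $e^*$, whose flow we denote by $f_*$. A toll $\tau\ge0$ adds $\tau$ to the cost of $e^*$. The *equilibrium* $f(\tau)$ is the $s$–$t$ flow of value $r$ that uses only cheapest paths. It is the unique minimizer of $\Phi(f)+\tau f_*$ [BMW56]. Equivalently, there are potentials $\pi$ such that every edge $e=(u,v)$ satisfies
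$$\pi_v-\pi_u\le \ell_e(f_e)+\tau\,[e=e^*],\quad\text{with equality if }f_e>0.\tag{2.1}$$
For rational $\tau$, it can be computed exactly in polynomial time [KTK80]. Let $C(\tau)$ be its total travel time and $R(\tau)=\tau f_*(\tau)$ the revenue. A toll is *optimal* if it minimizes $C$.

The equilibrium is constant for $\tau\ge\bar\tau:=\sum_e\ell_e(r)$. Indeed, either every path contains $e^*$, or such a toll leaves $e^*$ unused. The following lemma shows that $f(\tau)$ is continuous, so some optimal toll lies in $[0,\bar\tau]$. Appendix A proves both lemmas of this section.

**Lemma 2.1.** *For $0\le\tau<\tau'$, the flows $f=f(\tau)$ and $f'=f(\tau')$ satisfy*
$$\|f-f'\|^2\le(\tau'-\tau)(f_*-f'_*),\qquad \tfrac12\|f-f'\|^2\le\Phi(f')-\Phi(f)\le\tau'(f_*-f'_*).$$

**Networks without tolls.** For a network $H$, let $\Lambda_H(q)$ be the common latency of the used paths at the equilibrium with demand $q>0$. For $\Lambda>0$, let
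$$\psi_H(\Lambda)=\min\Big\{\sum_{e=(u,v)}\frac{\big((\pi_v-\pi_u-b_e)^+\big)^2}{2a_e}\;:\;\pi_t-\pi_s=\Lambda\Big\}.\tag{2.2}$$

**Lemma 2.2.**

*(a) If $0<q<q'$, then $0<\Lambda_H(q')-\Lambda_H(q)\le(q'-q)\sum_ea_e$.*

*(b) The function $\psi_H$ is convex and continuously differentiable. If $q=\psi_H'(\Lambda)>0$, then $\Lambda_H(q)=\Lambda$, and every minimizer in (2.2) yields the equilibrium $f_e=(\pi_v-\pi_u-b_e)^+/a_e$ for demand $q$.*

**Warm-up: a tolled bypass.** Let $e^*$ lead from $s$ to $t$, in parallel with a network $H$. If $H$ carries flow $q$, the total travel time is
$$q\,\Lambda_H(q)+(r-q)\,\ell_{e^*}(r-q),\tag{2.3}$$
where the first term is zero for $q=0$. A value $q\in(0,r)$ is induced by the toll $\Lambda_H(q)-\ell_{e^*}(r-q)$, provided this number is nonnegative. If $\Lambda_H$ is affine, then (2.3) is a convex parabola and is easy to minimize. Our reductions hide the answer to an NP-hard problem in small deviations of $\Lambda_H$ from a line.

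## 3 Exact computation for treewidth two

The equilibrium is affine in the toll as long as its support does not change. On each such interval, $C$ and $R$ are quadratic. Let $B$ be the number of distinct supports of $f(\tau)$ for $\tau\in[0,\bar\tau]$. The standard enumeration of the intervals, as in [KLW26], gives the following statement. Appendix B contains the proofs for this section.

**Proposition 3.1.** *A minimizer of $C$ and a maximizer of $R$ can be computed in time polynomial in $B$ and the input length. Deciding whether some toll attains, or strictly improves on, a given rational value of $C$ or $R$ is in NP.*

A higher toll moves flow around cycles through $e^*$. In a graph of treewidth two, all these cycles traverse any given edge in the same direction. Each edge therefore enters or leaves the support at most once.

**Theorem 3.2.** *If the treewidth is at most two, then $B\le|E|+1$. Hence an optimal toll can be computed in polynomial time.*

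## 4 Hardness for treewidth three

Monotonicity fails on the middle edge of a Wheatstone bridge, and nested bridges suffice for hardness. The proofs for this section appear in Appendix C.

**Theorem 4.1.** *Given an instance and a rational $\vartheta$, it is NP-complete to decide whether some toll has $C(\tau)\le\vartheta$, even for planar acyclic networks of treewidth at most three.*

The *bridge* is the graph with edges $su$, $sv$, $uv$, $ut$, $vt$. A network is *nested* if it is a single edge, a series or parallel composition of nested networks, or a bridge whose five edges are replaced by nested networks. Nested networks are acyclic. After adding an edge $st$, they are planar and have treewidth at most three, because $K_4$ has these properties and 2-sums preserve them.

The *curve* of $H$ is $\gamma_H=\{(q,\Lambda_H(q)):q>0\}$. Let
$$A=\begin{pmatrix}11&2\\60&11\end{pmatrix},\qquad\det A=1 .$$

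**Lemma 4.2.** *Let $H$ be nested, and let $\gamma\subseteq\gamma_H$ have a rational rightmost point $P=(q_P,\Lambda_P)$. For every rational $X\ge2(\Lambda_P+6q_P)$, adding 14 edges of slope at most 30 yields a nested network whose curve contains*
$$P'+A(\gamma-P)\quad\text{and}\quad P'-A(\gamma-P),\qquad\text{where }P'=\big(2X+q_P,\;18(X+q_P)+\Lambda_P\big).$$

Reflecting a point-symmetric curve in another point translates it. We start from a line with one dip and choose the reflection points so that the translations have prescribed lengths. For $k\ge1$, define $\kappa$ and $\theta_0$ by $A^{k+1}(1,22)^\top=(\kappa,\kappa\theta_0)^\top$. Then $\kappa$ is a positive integer and $5\le\theta_0\le6$.

**Lemma 4.3.** *Let $\mu_1,\dots,\mu_k$ and $W$ be integers with $\mu_j\ge4+\sum_{i<j}\mu_i$ and $W\ge\sum_i\mu_i$. In polynomial time one can compute a number $q_{\min}$ and, for any given rational $q_0\ge q_{\min}$, a nested network $H$ and an affine function $L$ of slope $\theta_0$ with the following properties. The network has $14(k+2)$ edges of slope at most 30. The gap $g=\Lambda_H-L$ vanishes on*
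$$\Gamma=\{q_0+\kappa\,\mu^\top\chi:\chi\in\{0,1\}^k\}.$$
*If $|q-q_0|\le W-1$, then $g(q)\ge0$, and $g(q)<1/(4\kappa)$ implies $\operatorname{dist}(q,\Gamma)<\kappa/2$.*

The reduction puts two such networks in series, so that their gaps add. The sum has a zero exactly if the Subset Sum instance has a solution. In (2.3), the gap is multiplied by $q$. For large $q_0$, a positive gap therefore outweighs the variation of the parabola over $\Gamma$.

## 5 Hardness for latencies $x$ and $x+1$

The preceding reduction uses exponentially large numbers. We now remove them. Appendix D gives the full proofs.

**Theorem 5.1.** *The following problems are strongly NP-hard, even on networks whose treewidth is bounded by an absolute constant and whose latencies are all $x$ or $x+1$.*

1. *Given an instance and $\vartheta$, is there a toll with $C(\tau)<\vartheta$?*
2. *Given an instance and $\vartheta$, is there a toll with $R(\tau)>\vartheta$?*
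3. *In a network without tolls, is a given edge used for some demand in a given interval?*
4. *In a network without tolls, does deleting a given edge lower the equilibrium latency for some demand in a given interval?*

The first two problems are in NP by Proposition 3.1.

A *circuit* has two real input signals $\xi$ and $c$, a sequence of gates, and a designated output signal $o$. Each gate defines new signals from earlier ones in one of three ways:

- a *copy* sets $z=u/8$;
- a *rectifier* sets $z=|u|/8$;
- a *butterfly* sets $z=(u+v)/8$ and $z'=(u-v)/8$, for distinct signals $u,v$.

Every signal feeds at most two gates.

**Lemma 5.2.** *From a circuit with $N$ signals one can construct in polynomial time a network $H$ with latencies in $\{x,x+1\}$, an edge $e_0$, and an integer $\sigma\in[39,\,39+56N]$ such that the following hold. For $\Lambda\in[3,5]$, let $o(\Lambda)$ be the output on the inputs $\xi=(\Lambda-4)/16$ and $c=1/8$.*

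*(a) We have $\psi'_{H-e_0}(\Lambda)=\sigma\Lambda-44$.*

*(b) We have $(o(\Lambda)^+)^2\le\psi_H(\Lambda)-\psi_{H-e_0}(\Lambda)\le2(o(\Lambda)^+)^2$. At equilibrium latency $\Lambda$, the edge $e_0$ is used if and only if $o(\Lambda)>0$.*

*(c) Besides $s$ and $t$, there are two nodes per signal. Every edge other than $e_0$ is incident with $s$ or $t$, or joins nodes of signals that occur in a common gate.*

By part (a), the computation cannot be seen from the terminals of $H-e_0$. We apply the lemma to a circuit that reads a truth assignment from $\xi$ by iterating the tent map, and then evaluates a formula.

**Lemma 5.3.** *For a CNF formula with $n$ variables, there are a polynomially bounded integer $\nu$ and a function $F(\xi,\delta)$ such that, for $\delta>0$:*

*(a) if $|\xi|\ge\delta$ or the formula is unsatisfiable, then $F(\xi,\delta)\le0$;*

*(b) if the formula is satisfiable, then $F(\xi,\delta)\ge2^{-n}\delta$ for some $\xi$.*

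*For every $h\ge0$, a circuit with $O(\nu)+h$ signals and output $8^{-\nu}F(\xi,8^{-h}c)$ can be constructed in time polynomial in $h$ and the formula size. Its network from Lemma 5.2 has bounded treewidth.*

A chain of $h$ copy gates makes $\delta=8^{-h-1}$ exponentially small. The edge $e_0$ can then be used only in a window of width $O(\delta)$, which we center at the minimum of the parabola (2.3). Within the window the parabola varies by an amount of order $\delta^2$. A satisfying assignment yields an improvement of order $\delta$, which dominates for polynomially large $h$.

## 6 Approximating the optimal toll

A uniform grid of tolls does not give an approximation scheme, because a tiny toll change can move much flow when slopes are small. We instead space the candidates by the value of $\Phi(f(\tau))$. This value is nondecreasing, and it at most doubles between toll zero and an optimal toll. By Lemma 2.1, tolls with similar values induce similar flows. Appendix E gives the details.

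**Theorem 6.1.** *For every instance and rational $\varepsilon\in(0,1)$, a toll $\tau$ with $C(\tau)\le(1+\varepsilon)\min_{\tau'}C(\tau')$ can be computed in time polynomial in the input length and $1/\varepsilon$.*

This is consistent with strong NP-hardness. The objective is not integral, and the improvement detected in Theorem 5.1 is exponentially small.

## 7 Conclusion and open problems

One commodity and one toll already make exact second-best pricing NP-hard. The problem is polynomial for treewidth two, hard for treewidth three, and strongly NP-hard for a larger constant treewidth. It nevertheless admits a fully polynomial-time approximation scheme.

We do not know whether the problem is strongly NP-hard for treewidth three or for planar networks. Our two algorithms use the linear order of the toll values. It would be useful to extend them to every fixed number of tolled edges.

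## A Omitted proofs for Section 2

**Proof of Lemma 2.1.** Strong convexity at the two minimizers gives
$$\Phi(f')+\tau f'_*\ge\Phi(f)+\tau f_*+\tfrac12\|f-f'\|^2,\qquad \Phi(f)+\tau'f_*\ge\Phi(f')+\tau'f'_*+\tfrac12\|f-f'\|^2 .$$
Their sum is the first claim, which implies $f_*\ge f'_*$. The two inequalities then give the remaining bounds. ∎

**Proof of Lemma 2.2.** (a) Let $(f,\pi)$ and $(f',\pi')$ satisfy (2.1) for the demands $q$ and $q'$. Put $d=f'-f$ and $p=\pi'-\pi$. If $d_e>0$, then (2.1) is tight for $f'$, and if $d_e<0$, it is tight for $f$. Hence every edge $e=(u,v)$ satisfies
$$d_e\,(p_v-p_u)\ge a_ed_e^2.\tag{A.1}$$
Summing gives $(q'-q)(\Lambda_H(q')-\Lambda_H(q))\ge\|d\|^2>0$.

Orient each edge with $d_e\ne0$ according to the sign of $d_e$. By (A.1), $p$ increases strictly along these edges, so they contain no directed cycle. Thus $|d_e|\le q'-q$ for all $e$. The latency of a shortest path for $f$ therefore grows by at most $(q'-q)\sum_ea_e$.

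(b) The objective in (2.2) is convex, differentiable, nonnegative, and quadratic on each of finitely many polyhedra. So the minimum is attained and $\psi_H$ is convex. Let $\pi$ be a minimizer and define $f$ as stated. The partial derivative in $\pi_v$ is the net inflow of $f$ at $v$. It vanishes at inner nodes, so $f$ is an $s$–$t$ flow, say of value $q$.

Changing only $\pi_t$ shows that $\psi_H(\Lambda+y)\le\psi_H(\Lambda)+qy+O(y^2)$ for $y$ of either sign. By convexity, $\psi_H'(\Lambda)=q$. A differentiable convex function has a continuous derivative. Finally, $(f,\pi)$ satisfies (2.1). ∎

## B Omitted proofs for Section 3

**Proof of Proposition 3.1.** For $S\subseteq E$, consider the triples $(\tau,f,\pi)$ where $\tau\in[0,\bar\tau]$, $f$ is a flow of value $r$ with support in $S$, and the inequalities (2.1) hold, with equality on $S$. They form a polyhedron, on which $f=f(\tau)$. Its projection to $\tau$ is a closed interval $I_S$, whose endpoints are found by linear programming. By convexity of the polyhedron, $f(\tau)$ is affine on $I_S$. We can therefore optimize $C$ and $R$ over $I_S$ exactly in polynomial time. Every $\tau\in[0,\bar\tau]$ lies in the interval of its own support, so $S$ serves as an NP certificate.

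While the intervals found so far do not cover $[0,\bar\tau]$, take the midpoint of an uncovered component, compute its equilibrium and support $S$, and add $I_S$. Each round finds a new support, so there are at most $B$ rounds. All endpoints are optima of linear programs in the input data and have polynomial length. ∎

**Proof of Theorem 3.2.** We use the following theorem of Duffin [Duf65]. In a multigraph without a subdivision of $K_4$, all cycles through two given edges traverse them with the same relative orientation. Graphs of treewidth at most two have no such subdivision.

For $\tau<\tau'$, the difference $d=f(\tau')-f(\tau)$ is a circulation. Decompose it into cycles that traverse each edge in the direction given by the sign of $d_e$. Inequality (A.1) holds for all $e\ne e^*$, so every such cycle contains $e^*$. By Lemma 2.1, it traverses $e^*$ backward.

By Duffin's theorem, the sign of a nonzero $d_e$ is thus independent of $\tau$ and $\tau'$. Hence every $f_e(\tau)$ is monotone, and each edge changes its membership in the support at most once. ∎

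## C Omitted proofs for Section 4

To verify an equilibrium of a nested network, we may treat each part that carries positive flow as one edge with latency function $\Lambda_H$. We use two small networks.

The network $\mathrm{Down}(X,b)$ has two parallel edges with latencies $6x+b$ and $30x+6X+b$. Its equilibrium latency is $6X+b$ at $q=X$, with slope 6 to the left and slope 5 to the right.

The network $\mathrm{Up}(X)$ is a bridge with latency $9x$ on $su$ and $vt$, latency $3x+3X$ on $sv$ and $ut$, and latency $3x$ on $uv$. For $q\ge X/4$, its equilibrium sends $y=(X-q)^+/3$ along the path through $uv$, and $(q-y)/2$ along each other path. The latency is $6q+3X+3y$. It equals $9X$ at $q=X$, with slope 5 on $[X/4,X]$ and slope 6 to the right.

**Proof of Lemma 4.2.** Let $Y=X+q_P$ and $b=9Y-6X+\Lambda_P\ge0$. Form a bridge with $H$ on $uv$, with $\mathrm{Up}(Y)$ on $su$ and $vt$, and with $\mathrm{Down}(X,b)$ on $sv$ and $ut$.

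Consider a point $P+(y,w)$ of $\gamma$. Then $-q_P<y\le0$ and $-\Lambda_P\le w\le0$. Hence $x_1=w+6y$ and $x_2=w+5y$ lie in $[-X/2,0]$. They satisfy $x_1-x_2=y$ and $6x_2-5x_1=w$. Route $q_P+y$ through $H$, and load the arms according to either row of this table.

| flow on Up | latency of Up | flow on Down | latency of Down |
|---|---|---|---|
| $Y+x_1$ | $9Y+5x_1$ | $X+x_2$ | $9Y+\Lambda_P+6x_2$ |
| $Y-x_2$ | $9Y-6x_2$ | $X-x_1$ | $9Y+\Lambda_P-5x_1$ |

In both rows, the Up flow exceeds the Down flow by $q_P+y$, so flow is conserved. The Down latency exceeds the Up latency by $\Lambda_P+w$, so the three paths have equal latency. Both rows are therefore equilibria. Their total flow and latency are
$$P'\pm(x_1+x_2,\;5x_1+6x_2)=P'\pm(11y+2w,\;60y+11w).\qquad∎$$

**Proof of Lemma 4.3.** Put $X=2W$ and $w(u)=-(1-|u|)^+$. Connect $\mathrm{Down}(X-1,0)$, $\mathrm{Down}(X+1,0)$, and two copies of $\mathrm{Up}(X)$ in series. This network has 14 edges. On $[X-W,X+W]$, its latency has the successive slopes $22,21,23,22$. So its curve contains a translate of the graph of $22u+w(u)$ on $[-W,W]$.

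Define
$$m_0=1,\quad w_0(u)=w(u)-w(u-2),\qquad m_j=m_{j-1}+\tfrac{\mu_j}2,\quad w_j(u)=w_{j-1}(u)+w_{j-1}(u-\mu_j).$$
By induction, $w_j$ vanishes outside $(-1,2m_j+1)$ and satisfies $w_j(2m_j-u)=-w_j(u)$. Let $Z_j$ be the graph of $22u+w_j(u)$ on $[-W,2m_j+W]$.

The set $Z_0$ consists of the initial graph on $[-W,1]$ and its reflection in its right endpoint. For $j\ge1$, the assumptions give $2m_{j-1}+1\le m_j\le2m_{j-1}+W$. So $w_{j-1}$ vanishes on $[m_j,\infty)$. Moreover, $-w_{j-1}(2m_j-u)=w_{j-1}(u-\mu_j)$. Thus $Z_j$ consists of the part of $Z_{j-1}$ with $u\le m_j$ and its reflection in its right endpoint.

These graphs are increasing and $A$ has positive entries, so $A$ preserves rightmost points. It also commutes with point reflections. Hence $k+1$ applications of Lemma 4.2 give a network $H$ whose curve contains a known translate of $A^{k+1}Z_k$. In all but the last application, take the smallest admissible $X$. The numbers in these steps are half-integers of magnitude $2^{O(k)}W$.

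The function $w_k$ consists of nonoverlapping tents. They point downward at the subset sums of $\mu$ and upward at these sums plus 2. So $h(u)=w_k(u)+1$ is nonnegative and vanishes at the subset sums. Whenever $h(u)<1$, it equals the distance from $u$ to the nearest subset sum.

Write a point of $Z_k$ as $(0,-1)+u\,(1,22)+h(u)\,(0,1)$. Its image on $\gamma_H$ has flow
$$q=q_0+\kappa u+\kappa'h(u),$$
where $\kappa'\in[0,\kappa]$ is the upper right entry of $A^{k+1}$. The offset $q_0$ is a known constant plus twice the parameter $X$ of the last application. It can therefore be any rational at or above a computable $q_{\min}$.

Let $L$ be the image of the line $h=0$. It has slope $\theta_0$. Since $\det A=1$, the vertical gap at $q$ is $h(u)/\kappa$. As $u$ ranges over its domain, $q$ covers $[q_0-\kappa(W-1),\,q_0+\kappa W]$. If the gap is below $1/(4\kappa)$, then $h(u)<1/4$, and $\operatorname{dist}(q,\Gamma)\le(\kappa+\kappa')h(u)<\kappa/2$. ∎

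**Proof of Theorem 4.1.** Membership in NP follows from Proposition 3.1. Take a Subset Sum instance with positive integers $c_1,\dots,c_k$ and an integer target $0\le T\le\sum_ic_i$. Put
$$M=4+\sum_ic_i,\qquad\mu_i=2^{i-1}M+c_i,\qquad\mu_i'=2^{i-1}M .$$
Both vectors satisfy the growth condition of Lemma 4.3. If $\mu^\top\chi=T+\mu'^\top\chi'$, then $c^\top\chi-T$ is a multiple of $M$ of absolute value less than $M$, so it is zero. Conversely, $c^\top\chi=T$ gives this equation with $\chi'=\chi$.

*The network.* Let
$$D=\kappa\sum_i\mu_i,\qquad\bar\theta=840(k+2),\qquad\rho=64\,\bar\theta\kappa D^2,\qquad W=\rho+\kappa T+1 .$$
Let $q_0$ be the maximum of $2\rho$ and the two values $q_{\min}$. Apply Lemma 4.3 to $\mu$ with offset $q_0$, and to $\mu'$ with offset $q_0+\kappa T$. Let $H$ be the series composition of the two networks. Let $L$ be the sum of their lines, with slope $\theta=2\theta_0$. Adding a constant to $L$ and to all edges leaving the source, we may assume $L(0)\ge0$.

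Put $g=\Lambda_H-L$. In a yes-instance, $g$ has a zero in $[q_0,q_0+D]$. In a no-instance, the two sets $\Gamma$ are disjoint subsets of $q_0+\kappa\mathbb Z$. No point is then at distance less than $\kappa/2$ from both, so
$$g(q)\ge\frac1{4\kappa}\quad\text{for }|q-q_0|\le\rho.\tag{C.1}$$
The slopes of the edges of $H$ sum to at most $\bar\theta$, and $0\le\theta\le\bar\theta$. Lemma 2.2(a) and $g(q_0)\ge0$ give
$$g(q)\ge-\bar\theta\,|q-q_0|\quad\text{for all }q>0.\tag{C.2}$$

*The bypass.* Let $K=q_0/(16\kappa D^2)$ and $\alpha=K-\theta$. Since $K\ge8\bar\theta$, we have $\alpha\ge\theta$. Add the edge $e^*$ from $s$ to $t$ with latency $\alpha x+L(0)$, and set $r=q_0(1+\theta/\alpha)\le2q_0$. The resulting network is planar and acyclic and has treewidth at most three. By (2.3), the total travel time is
$$rL(0)+\theta q^2+\alpha(r-q)^2+q\,g(q)=C_0+K(q-q_0)^2+q\,g(q),$$
with a known constant $C_0$. Let $\vartheta=C_0+KD^2$. All numbers have polynomial length.

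*Yes-instances.* Let $q\in[q_0,q_0+D]$ be a zero of $g$. Since $r-q_0\ge\theta q_0/K>D$, we have $q<r$. The toll $L(q)-\ell_{e^*}(r-q)=K(q-q_0)$ is nonnegative and induces $q$. Its total travel time is at most $\vartheta$.

*No-instances.* Let $q\in[0,r]$ be induced by any toll, and put $z=|q-q_0|$. If $z\le\rho$, then $q\ge q_0/2$, and (C.1) gives $q\,g(q)\ge q_0/(8\kappa)=2KD^2$. If $z>\rho$, then (C.2) and $2q_0\bar\theta=K\rho/2$ give
$$Kz^2+q\,g(q)\ge Kz(z-\rho/2)>K\rho^2/2>KD^2 .$$
In both cases the total travel time exceeds $\vartheta$. ∎

## D Omitted proofs for Section 5

**Proof of Lemma 5.2.** Put $\lambda=\Lambda/2\in[3/2,5/2]$. Regard the signals as free real variables, collected in a vector $\mathbf z$. Let $\mathbf z^\circ$ be their correct values. Every coordinate of $\mathbf z^\circ$ has absolute value at most $1/8$.

*Penalties.* To the two inputs, we assign the penalties
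$$128\big(c-\tfrac18\big)^2=16(\lambda+c-1)^2+16(\lambda-c)^2+96c^2-(32\lambda^2-32\lambda+14),$$
$$128\big(\xi-\tfrac{\lambda-2}8\big)^2=32(\lambda-\xi-1)^2+16(\lambda+\xi)^2+80\xi^2-(46\lambda^2-56\lambda+24).$$
To a copy, we assign
$$128\big(z-\tfrac u8\big)^2=16(z-u)^2+112z^2-14u^2 .$$
To a butterfly, we assign
$$\begin{aligned}128\big(z-\tfrac{u+v}8\big)^2+128\big(z'-\tfrac{u-v}8\big)^2={}&16\big[(z-u)^2+(z-v)^2+(z'-u)^2+(z'+v)^2\big]\\&+96(z^2+z'^2)-28(u^2+v^2).\end{aligned}$$
To a rectifier, we assign
$$16\big((u-z)^+\big)^2+16\big((-u-z)^+\big)^2+112z^2-14u^2 .$$
The last expression is convex in $z$ and equals $128(z-|u|/8)^2$ for $0\le z\le|u|$. For $u\ne0$, its minimum is therefore zero, at $z=|u|/8$. For $u=0$, it is a sum of squares that vanishes at $z=0$.

The sum $Q(\mathbf z)$ of all penalties is thus nonnegative, and $Q(\mathbf z^\circ)=0$. In the expanded forms above, let $m_z$ be the total coefficient of the separately displayed square $z^2$. It is even, and $24=80-2\cdot28\le m_z\le112$, because each signal feeds at most two gates. All other terms are convex in $\mathbf z$. Strong convexity gives
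$$Q(\mathbf z)\ge2\,|\mathbf z-\mathbf z^\circ|_2^2.\tag{D.1}$$

Substitute $m_zz^2=\frac{m_z}2\big[(\lambda+z)^2+(\lambda-z)^2\big]-m_z\lambda^2$. Let
$$\sigma=39+\tfrac12\sum_zm_z,\qquad p(\lambda)=2\sigma\lambda^2-88\lambda+38 .$$
Then $Q+p$ is a sum, with repetitions, of $O(N)$ terms of the forms
$$(y-y')^2,\qquad\big((y-y')^+\big)^2,\qquad(\lambda-y'-b)^2 .$$
Here $y,y'$ are signals or their negatives, and $b\in\{0,1\}$.

Split each term of the first form into two terms of the second. Replace each term of the third form by $((\lambda-y'-b)^+)^2$. Call the resulting convex function $\tilde Q$. Since $\lambda\ge3/2$, it equals $Q+p$ whenever $|\mathbf z|_\infty\le1/2$.

*The network.* Create nodes $[z]$ and $[-z]$ for every signal, and let $s=[-\lambda]$ and $t=[\lambda]$. For each term $((y-y'-b)^+)^2$ of $\tilde Q$, where now $y=\lambda$ is allowed, add the edges $[y']\to[y]$ and $[-y]\to[-y']$ with latency $x+b$. Finally, add $e_0$ from $[-o]$ to $[o]$ with latency $x$. This gives (c).

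In (2.2), normalize $\pi_t=\lambda$ and $\pi_s=-\lambda$. Replacing every $\pi_{[y]}$ by $-\pi_{[-y]}$ preserves the objective, since it swaps the contributions of paired edges and fixes that of $e_0$. By convexity, some minimizer is invariant under this map, so it has the form $\pi_{[\pm z]}=\pm z$. Therefore
$$\psi_{H-e_0}(\Lambda)=\min_{\mathbf z}\tilde Q(\mathbf z),\qquad\psi_H(\Lambda)=\min_{\mathbf z}\big(\tilde Q(\mathbf z)+2(o^+)^2\big).$$

*The minima.* Write $o^\circ=o(\Lambda)$. The function $Q$ is minimized at $\mathbf z^\circ$. By (D.1), the minimizer $\mathbf z^1$ of $Q+2(o^+)^2$ satisfies $|\mathbf z^1-\mathbf z^\circ|_2\le|o^\circ|\le1/8$. Both minimizers lie in the interior of the region where $\tilde Q=Q+p$. By convexity, they remain global minimizers when $Q+p$ is replaced by $\tilde Q$.

Hence $\psi_{H-e_0}(\Lambda)=p(\Lambda/2)$, which gives (a). Also $\psi_H-\psi_{H-e_0}=\min(Q+2(o^+)^2)$. Evaluating at $\mathbf z^\circ$ gives the upper bound in (b). By (D.1), the minimum is at least
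$$\min_{o\in\mathbb R}\big(2(o-o^\circ)^2+2(o^+)^2\big)=\big((o^\circ)^+\big)^2 .$$

The flow on $e_0$ is $2(o^1)^+$, where $o^1$ is the output coordinate of $\mathbf z^1$. If $o^\circ\le0$, then $\mathbf z^1=\mathbf z^\circ$ and this flow is zero. Conversely, if $o^1\le0$, the extra term has zero gradient at $\mathbf z^1$. Then $\mathbf z^1$ minimizes $Q$, and $o^\circ=o^1\le0$. ∎

**Proof of Lemma 5.3.** Let $t_1=\xi$ and $t_{i+1}=\delta-2|t_i|$. Give the $i$th variable the value $t_i$ and its negation the value $-t_i$. We may assume that no clause is empty. We use the operations
$$u+v+|u-v|=2\max(u,v),\qquad u+v-|u-v|=2\min(u,v).$$
Combine the literals of each clause by the first operation. Combine $\delta-|\xi|$ and all clause values by the second, and call the result $F$.

If $F>0$, then $|\xi|<\delta$ and every clause has a literal of positive value. Setting variable $i$ to true exactly when $t_i>0$ then satisfies the formula. This proves (a).

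For (b), encode a satisfying assignment by signs $s_i\in\{\pm1\}$. Define $t_{n+1}=0$ and $t_i=s_i(\delta-t_{i+1})/2$, and let $\xi=t_1$. Both $|t_i|$ and $\delta-|t_i|$ are at least $(\delta-|t_{i+1}|)/2$. By backward induction, both are at least $2^{-n}\delta$ for $i\le n$. These numbers obey the forward recursion and have the signs $s_i$. So $F\ge2^{-n}\delta$.

By recomputing $t_i$ from $\xi$ for each literal, we can evaluate $F$ by a straight-line program with a constant number of registers and polynomially many instructions. Let $\nu$ be their number. Each instruction copies a register, takes its absolute value, or adds or subtracts two distinct registers.

Generate $\delta=8^{-h}c$ by a chain of $h$ copy gates. Then use one layer of gates per instruction. One gate performs the instruction, with one output left unused in the case of a butterfly. All other initialized registers pass through copy gates. Each signal feeds at most two gates, and each layer divides all register values by 8. The output is thus $8^{-\nu}F(\xi,\delta)$.

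By Lemma 5.2(c), the network has a path decomposition whose bags contain $s$, $t$, the nodes of $\xi$, and the nodes of two consecutive layers or chain signals. These bags have bounded size. ∎

**Proof of Theorem 5.1.** We reduce from SAT. Apply Lemmas 5.3 and 5.2, and put $\delta=8^{-h-1}$ and $\beta=8^{-\nu}2^{-n}$. Choose the least $h$ with
$$\delta\le\frac{\beta^2}{2^{13}\sigma^4}.$$
Since $\sigma=O(\nu+h)$, we have $h=O(\nu+n)$.

Let $G=\psi_H-\psi_{H-e_0}$ and $d=G'$. By Lemma 2.2(b), $d$ is continuous, and $H$ has equilibrium latency $\Lambda\in[3,5]$ at the demand
$$q(\Lambda)=\sigma\Lambda-44+d(\Lambda).$$
On $[3,5]$, the function $G$ vanishes for $|\Lambda-4|\ge16\delta$. So $q$ maps $[3,5]$ monotonically onto $J=[3\sigma-44,\,5\sigma-44]$.

If the formula is unsatisfiable, then $d=0$ on $[3,5]$. If it is satisfiable, then $G\ge\beta^2\delta^2$ at some point of the window $|\Lambda-4|\le16\delta$. Put $\eta=\beta^2\delta/32$. By the mean value theorem and continuity, the window then contains points $\Lambda_+$ and $\Lambda_-$ with $d(\Lambda_\pm)=\pm\eta$. The choice of $h$ gives
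$$\sigma^4(\Lambda_\pm-4)^2\le\eta\le\sigma^{-4},\qquad\text{and hence}\qquad|\Lambda_\pm-4|\le\sigma^{-4}.\tag{D.2}$$

*Problems 3 and 4.* Use the network $H$, the edge $e_0$, and the interval $J$. By Lemmas 5.2(b) and 5.3, $e_0$ is used for some demand in $J$ exactly if the formula is satisfiable. Deleting an unused edge changes nothing. For a satisfiable formula, deleting $e_0$ at demand $q(\Lambda_-)$ lowers the latency from $\Lambda_-$ to $\Lambda_--\eta/\sigma$.

*The bypass.* For the other two problems, add $e^*$ from $s$ to $t$ with latency $x$. Set $r=4\sigma-44+y_0$, where $y_0\in(0,4)$ is chosen below.

Under every toll, the flow through $H$ lies in $J$. It is at most $r<5\sigma-44$. If it were below $3\sigma-44$, then $e^*$ would carry more than $\sigma$ units while $H$ had a path of latency at most 3, contradicting equilibrium.

Write $\Delta=\Lambda-4$. The flow on $e^*$ is $y=y_0-\sigma\Delta-d$. If $y>0$, the toll is $\Lambda-y$. Conversely, this toll induces $\Lambda$ whenever $0<y\le\Lambda$.

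*Problem 1.* Let $y_0=4-22/\sigma$ and $\vartheta=4(4\sigma-44)+y_0^2$. Expanding $C=\Lambda q+y^2$ gives
$$C=\vartheta+\sigma(\sigma+1)\Delta^2-d\,\Big(4-\frac{44}\sigma-(2\sigma+1)\Delta-d\Big).$$
For an unsatisfiable formula, $d=0$, so $C\ge\vartheta$ for all tolls. For a satisfiable formula, take $\Lambda=\Lambda_+$. By (D.2) and $\sigma\ge39$, both $y$ and the toll $22/\sigma+(\sigma+1)\Delta+\eta$ are positive. The bracket is at least 2, and $\sigma(\sigma+1)\Delta^2\le\eta$. Hence $C\le\vartheta-\eta$.

*Problem 2.* Let $y_0=4\sigma/(2\sigma+1)$ and $\vartheta=(4-y_0)y_0$. The identity $R=(\Lambda-y)y$ also holds when $y=0$. Expanding it gives
$$R=\vartheta-\sigma(\sigma+1)\Delta^2-d\,\Big(\frac4{2\sigma+1}+(2\sigma+1)\Delta+d\Big).$$
For an unsatisfiable formula, $R\le\vartheta$ for all tolls. For a satisfiable formula, take $\Lambda=\Lambda_-$. By (D.2), we have $0<y<\Lambda$, the bracket is at least $1/\sigma$, and $\sigma(\sigma+1)\Delta^2\le2\eta/\sigma^2$. Hence $R>\vartheta$.

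In all four reductions, every numerator and denominator in the instance is polynomially bounded in $\sigma$. This proves strong NP-hardness. ∎

## E Omitted proofs for Section 6

**Proof of Theorem 6.1.** Let $\varphi(\tau)=\Phi(f(\tau))$ and $\eta=\varepsilon^2/2$. By Lemma 2.1, $\varphi$ is nondecreasing. Starting from $[0,\bar\tau]$, bisect every interval $[\tau,\tau']$ with
$$\varphi(\tau)\le2\varphi(0)\qquad\text{and}\qquad\varphi(\tau')-\varphi(\tau)>\eta\,\varphi(0).$$
When no such interval remains, return the endpoint with the smallest total travel time.

Lemma 2.1 gives $f_*(\tau)-f_*(\tau')\le(\tau'-\tau)/a_{e^*}$, and then $\varphi(\tau')-\varphi(\tau)\le\bar\tau(\tau'-\tau)/a_{e^*}$. As $\varphi(0)$ is a positive rational of polynomial length, the depth of the bisection is polynomial in the input length and $\log(1/\varepsilon)$.

Consider the intervals bisected at one depth. The values of $\varphi$ at their left endpoints lie in $[\varphi(0),2\varphi(0)]$ and differ pairwise by more than $\eta\varphi(0)$. So there are at most $1/\eta+1$ of them, and the running time is polynomial.

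Let $\tau^{\rm opt}\in[0,\bar\tau]$ be optimal, with equilibrium $f^{\rm opt}$ and value $C^{\rm opt}$. Then
$$\varphi(0)\le\varphi(\tau^{\rm opt})\le C^{\rm opt}\le C(0)\le2\varphi(0).$$
Let $\tau$ be the left endpoint of a final interval containing $\tau^{\rm opt}$, and let $f=f(\tau)$. This interval was not bisected, although $\varphi(\tau)\le2\varphi(0)$. With Lemma 2.1, we obtain
$$\tfrac12\|f-f^{\rm opt}\|^2\le\Phi(f^{\rm opt})-\Phi(f)\le\eta\,C^{\rm opt}.$$
Using the triangle inequality and $\|f^{\rm opt}\|^2\le C^{\rm opt}$, we conclude that
$$C(\tau)\le\Phi(f)+\tfrac12\big(\|f^{\rm opt}\|+\|f-f^{\rm opt}\|\big)^2\le C^{\rm opt}+\|f^{\rm opt}\|\,\|f-f^{\rm opt}\|\le(1+\varepsilon)\,C^{\rm opt}.\qquad∎$$
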